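\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.2cm,top=2.5cm,bottom=3.45cm]{geometry}
\usepackage[matrix,arrow,curve]{xy}
\usepackage[breaklinks]{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\ot\otimes
\let\mc\mathcal
\let\mf\mathfrak
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\FF}{\textbf{F}}
\newcommand{\OO}{\mathcal{O}}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
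\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Classification of Milnor patching diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which commutative squares of rings are Milnor patching diagrams, that is, allow gluing of finitely generated projective modules. For an arbitrary square the decisive condition is that a certain ideal in an associated noncommutative ring lies in the Jacobson radical. For finitely generated algebras over a field or over $\mathbb{Z}$ the answer is geometric: the square has to be cartesian and, away from finitely many regular closed points of codimension two which it misses, it has to be surjective and a pushout on geometric points. As a consequence, every surjective Milnor patching diagram of finitely generated algebras has a Mayer--Vietoris sequence in homotopy $K$-theory.
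\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\mc{F}$ denotes a commutative square of commutative unital rings
$$
    \mc{F} = \vcenter{\xymatrix{R \ar[r]^{g_1} \ar[d]^{g_2} & R_1 \ar[d]^{h_1} \\ R_2 \ar[r]^{h_2} & S}}.
$$
The four maps are usually omitted from formulas.

\begin{definition}
    Let $\psi: R_1 \oplus R_2 \to S$ be given by $\psi(r_1, r_2) = r_1 - r_2$. The square is \textit{cartesian} if $R$ maps isomorphically onto $\ker \psi$, and \textit{surjective} if $\coker \psi = 0$.
\end{definition}

\begin{definition}
    A \textit{bundle} on $\mc{F}$ is a triple $(M_1, M_2, \zeta)$, where $M_i$ is a finitely generated projective $R_i$-module and $\zeta: M_1 \ot_{R_1} S \to M_2 \ot_{R_2} S$ is an isomorphism. Extension of scalars defines a functor $\FF$ from finitely generated projective $R$-modules to bundles. The square is a \textit{Milnor patching diagram} if $\FF$ is an equivalence.
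\end{definition}

The two best known sources of such diagrams are the following.

\begin{theorem}[Milnor \cite{M}; Beauville, Laszlo \cite{BL}, see also {\cite[Section 6]{G}}]
\label{theorem:classical}
    A cartesian and surjective square is a Milnor patching diagram in each of the following cases:
    \begin{enumerate}
        \item[(a)] one of $h_1$, $h_2$ is surjective;
        \item[(b)] $R_1 = R_x$ and $S = (R_2)_x$, where $x \in R$ is a non-zero-divisor on $R$ and on $R_2$.
    \end{enumerate}
\end{theorem}

Other sufficient conditions were found by Landsburg \cite{L}, \cite{L92}, Harbater and Hartmann \cite{HH}, Kedlaya and Liu \cite{KL} and, for derived categories, by Land and Tamme \cite{LT}. Being cartesian and surjective is not sufficient, as the standard cover of the projective line shows. Surjectivity is not necessary either. Landsburg \cite[Proposition 2.3]{L} proved that it is necessary when $R$ is Noetherian and no localization of $R$ at a maximal ideal is regular of dimension $2$. Grebennikov \cite{G} showed that this exception does occur, and classified the Milnor patching diagrams of the shape (b) for Noetherian local $R$ and $x \in \mf{m} \setminus \mf{m}^2$. To the best of our knowledge, no necessary and sufficient condition was known for squares of unrestricted shape, even for finitely generated algebras over $\mathbb{C}$.

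We give such a condition, first for all squares and then, in geometric form, for finitely generated ones. The first form uses the following ring.

\begin{definition}
    The \textit{Toeplitz ring} $T = T(\mc{F})$ is the associative, in general noncommutative, ring with generators $[s]$, $s \in S$, and relations
    $$
        [s + s'] = [s] + [s'], \quad [1] = 1, \quad [sa] = [s][a], \quad [bs] = [b][s] \qquad (a \in R_1, \; b \in R_2).
    $$
    We write $I = I(\mc{F})$ for the kernel of the homomorphism $T \to S$, $[s] \mapsto s$.
\end{definition}

This ring is not new. It was introduced by Sheiham \cite{Sh}, following Schofield, to describe universal localizations of triangular matrix rings. For cartesian and surjective squares it appears as the noncommutative tensor product of Chen and Xi \cite{CX}, and its derived version is the main construction of \cite{LT}.

Let $U \subset \Spec R$ be the image of $\Spec R_1 \sqcup \Spec R_2$. In section \ref{sec:general} we prove the following.

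\begin{theorem}
\label{theorem:general}
    A square $\mc{F}$ is a Milnor patching diagram if and only if
    \begin{enumerate}
        \item[(P1)] $\mc{F}$ is cartesian;
        \item[(P2)] $(\coker \psi)_{\mf{p}} = 0$ for every $\mf{p} \in U$;
        \item[(P3)] every finitely generated ideal $J \subset R$ with $JR_1 = R_1$ and $JR_2 = R_2$ has a resolution $0 \to P \to R^a \to J \to 0$ with $P$ finitely generated projective;
        \item[(P4)] $I(\mc{F})$ is contained in the Jacobson radical of $T(\mc{F})$.
    \end{enumerate}
\end{theorem}

For a cartesian and surjective square (P2) and (P3) are automatic. For Noetherian $R$, in the presence of (P1) and (P2), condition (P3) says that $R_{\mf{p}}$ is regular of dimension $2$ for all $\mf{p} \notin U$ (proposition \ref{prop:P3}). So (P2) and (P3) account for the phenomenon studied by Landsburg and Grebennikov, and the new ingredient is (P4). It is an algebraic counterpart of the classical link between factorization of matrix functions and invertibility of Toeplitz operators \cite{GK}. The next corollary, which contains theorem \ref{theorem:classical}, explains why (P4) is invisible there.

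\begin{corollary}
\label{cor:finite}
    Suppose that for every prime $\mf{p}$ of $R$ one of $R_1 \ot_R \kappa(\mf{p})$, $R_2 \ot_R \kappa(\mf{p})$ is finite-dimensional over the residue field $\kappa(\mf{p})$. Then (P4) follows from (P1) and (P2).
\end{corollary}

Our main result turns (P4) into a condition on points.

\begin{definition}
    For an algebraically closed field $K$ let $\Gamma(K)$ be the bipartite graph whose vertices are the ring homomorphisms $R_1 \to K$ and $R_2 \to K$, and whose edges are the ring homomorphisms $y: S \to K$. The edge $y$ joins $y h_1$ with $y h_2$.
\end{definition}

\begin{theorem}
\label{theorem:geometric}
    Let $\Lambda$ be a Noetherian Jacobson ring and $\mc{F}$ a square of $\Lambda$-algebras with $R_1$, $R_2$, $S$ finitely generated. Then $\mc{F}$ is a Milnor patching diagram if and only if it satisfies (P1), (P2), (P3) and
    \begin{enumerate}
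        \item[(P4$'$)] for every algebraically closed field $K$, any two vertices of $\Gamma(K)$ with the same restriction to $R$ are joined by a path.
    \end{enumerate}
    In this case the ideal $I(\mc{F})$ is nilpotent.
\end{theorem}

No finiteness is required of $R$, and the rings need not be reduced. Neither finite generation nor the Jacobson hypothesis can be dropped (examples \ref{ex:Lang} and \ref{ex:dvr}). When $R$ is finitely generated too, the statement reads as follows.

\begin{corollary}
\label{cor:affine}
    A square of finitely generated algebras over a field or over $\mathbb{Z}$ is a Milnor patching diagram if and only if it is cartesian and there is a finite set $Z$ of maximal ideals of $R$ such that
    \begin{itemize}
        \item $R_{\mf{m}}$ is regular of dimension $2$ for $\mf{m} \in Z$, and $\coker \psi$ is supported on $Z$;
        \item for every algebraically closed field $K$, the pushout of the diagram of sets $\Hom(R_1, K) \leftarrow \Hom(S, K) \to \Hom(R_2, K)$ maps bijectively onto the set of $K$-points of $\Spec R \setminus Z$.
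    \end{itemize}
\end{corollary}

The difficult part of theorem \ref{theorem:geometric} is the necessity of (P4$'$) when $R$ is a field, to which most of section \ref{sec:field} is devoted. One has to produce a non-trivial bundle from a disconnected graph, although the components of the graph need not form a scheme: they may be the orbits of an algebraic correspondence, and the gluing may contain a hidden differential equation (example \ref{ex:three}). We exclude the first possibility using a non-archimedean estimate and Hrushovski's theorem on Frobenius graphs, and the second using logarithmic derivatives.

Section \ref{sec:classification} completes the classification and derives the following consequence: for finitely generated squares, gluing of projective modules alone forces descent properties of a much stronger kind.

\begin{corollary}
\label{cor:MV}
    Let $\mc{F}$ be a surjective Milnor patching diagram as in theorem \ref{theorem:geometric}.
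    \begin{enumerate}
        \item[1.] For every flat $R$-algebra $R'$ the square $\mc{F} \ot_R R'$ is a Milnor patching diagram.
        \item[2.] Every truncating invariant in the sense of \cite{LT} sends $\mc{F}$ to a pullback square. In particular, homotopy $K$-theory has a long exact sequence
        $$
            \ldots \to KH_n(R) \to KH_n(R_1) \oplus KH_n(R_2) \to KH_n(S) \to KH_{n-1}(R) \to \ldots
        $$
    \end{enumerate}
\end{corollary}

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Modules over a square}
An \textit{$\mc{F}$-module} is a triple $N = (N_1, N_2, N_S)$ of modules over $R_1$, $R_2$, $S$ with $R_i$-linear maps $N_i \to N_S$. Kernels, cokernels, products and tensor products are formed componentwise. Put $\OO = (R_1, R_2, S)$. We denote by $H^0(N)$ and $H^1(N)$ the kernel and the cokernel of the difference map $N_1 \oplus N_2 \to N_S$, and call $N$ \textit{acyclic} if both vanish. A short exact sequence of $\mc{F}$-modules gives a six-term exact sequence of these $R$-modules; in particular, $H^1$ is right exact. Let $N^{gl}$ be the image of $H^0(N) \ot_R \OO \to N$. We call $N$ \textit{globally generated} if $N^{gl} = N$.

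Bundles are regarded as $\mc{F}$-modules. A bundle $M$ has a dual $M^\vee$, with $\Hom(M, N) = H^0(M^\vee \ot N)$, and the kernel of a surjection of bundles is a bundle. The functor $\FF$ is fully faithful exactly when $\mc{F}$ is cartesian.

For $X \in \GL_n(S)$ let $M_X$ be the bundle $(R_1^n, R_2^n, X)$. It is isomorphic to $\OO^n$ if and only if $X = A_2^{-1} A_1$ with $A_i \in \GL_n(R_i)$. Every bundle $M$ is a direct summand of some $M_X$. Indeed, if $M_i \oplus Q_i = R_i^{n_i}$, then $Q_1 \oplus R_1^{n_2}$ and $Q_2 \oplus R_2^{n_1}$ become isomorphic over $S$ and provide a complement.

\subsection{Fibres of a square}

\begin{lemma}
\label{lemma:fibre}
    Suppose $\mc{F}$ is cartesian and $(\coker \psi)_{\mf{p}} = 0$. Then $\mf{p} \in U$, and for every field $K \supset \kappa(\mf{p})$ the square $\mc{F} \ot_R K$ is cartesian and surjective.
\end{lemma}
\begin{proof}
    After localizing at $\mf{p}$ the sequence $0 \to R \to R_1 \oplus R_2 \to S \to 0$ is exact. If $\mf{p} \notin U$, then finitely many elements of $\mf{p}$ generate the unit ideal in $R_1$, $R_2$ and $S$. Their Koszul complex is exact over these three rings, hence over $R$, which is absurd. So $K \to (R_1 \oplus R_2) \ot_R K$ is injective, and the rest is right exactness of the tensor product.
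\end{proof}

Denote by $\mc{J}$ the set of ideals occurring in (P3), that is, of finitely generated ideals contained in no prime of $U$. It is closed under products.

\begin{proposition}
\label{prop:P3}
    Assume (P1) and (P2). If $\mc{F}$ is surjective, then (P3) holds. If $R$ is Noetherian, then (P3) holds if and only if $R_{\mf{p}}$ is regular of dimension $2$ for all $\mf{p} \notin U$.
\end{proposition}
\begin{proof}
    By lemma \ref{lemma:fibre} the complement of $U$ is the support of $\coker \psi$. In the surjective case this gives $\mc{J} = \{R\}$. In the Noetherian case it shows that each $\mf{p} \notin U$ belongs to $\mc{J}$. The groups $\Ext^j_R(R/\mf{p}, R_i)$ and $\Ext^j_R(R/\mf{p}, S)$ vanish, being modules over $R_i/\mf{p}R_i = 0$. Hence $\Ext^j_R(R/\mf{p}, R) = 0$ for $j \le 1$, and $R_{\mf{p}}$ has depth at least $2$. Under (P3) its residue field has projective dimension at most $2$, so $R_{\mf{p}}$ is regular of dimension $2$. Conversely, this regularity implies that $R/J$ has projective dimension at most $2$ for all $J \in \mc{J}$.
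\end{proof}

\subsection{Properties of the Toeplitz ring}
\label{par:toeplitz}
The ring $T$ is functorial in $\mc{F}$. The relations show that $r \mapsto [r]$ is a ring homomorphism on each $R_i$ and that the image of $R$ is central. The map $s \mapsto [s]$ is an $R$-linear section of $T \to S$. Therefore for any commutative $R$-algebra $R'$
$$
    T(\mc{F} \ot_R R') = T \ot_R R', \qquad I(\mc{F} \ot_R R') = I \ot_R R'.
$$

If $\mc{F}$ is surjective, then $T$ is additively spanned by the products $[a][b]$ with $a \in R_1$, $b \in R_2$, because $[b][a] = [ba] = [a'] + [b']$ for some $a' \in R_1$, $b' \in R_2$. The same holds under (P2): the quotient of $T$ by this span is a left $R_1$-module which vanishes after localization at each $\mf{p} \in U$.

Let $N$ be acyclic, so that $N_S = N_1 \oplus N_2$, and let $\pi: N_S \to N_1$ be the projection. The operators
\begin{equation}
\label{eq:action}
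    [s] \cdot n = \pi(sn)
\end{equation}
satisfy the defining relations and make $N_1$ a left $T$-module.

\begin{lemma}
\label{lemma:fibrewise}
    Assume (P1) and (P2), and for $\mf{p} \in U$ put $\mc{F}(\mf{p}) = \mc{F} \ot_R \overline{\kappa(\mf{p})}$.
    \begin{enumerate}
        \item[(a)] If all $\mc{F}(\mf{p})$ satisfy (P4), then so does $\mc{F}$.
        \item[(b)] If $\mc{F}$ satisfies (P4) and $\mf{p} \in U$ is maximal, then $\mc{F}(\mf{p})$ satisfies (P4).
        \item[(c)] If all $I(\mc{F}(\mf{p}))$ are nilpotent and $R_1 \ot_R R_2$ is Noetherian, then $I$ is nilpotent.
    \end{enumerate}
\end{lemma}
\begin{proof}
    For an algebra $D$ over a field $\kappa$ one has $\rad D = D \cap \rad(D \ot_\kappa \bar\kappa)$ \cite[Theorem 5.14]{Lam}. So (P4) for $\mc{F}(\mf{p})$ is equivalent to (P4) for $\mc{F} \ot_R \kappa(\mf{p})$. This gives (b), since $T \to T \ot_R \kappa(\mf{p})$ is then surjective.

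    (a) By Schur's lemma a simple $T$-module is a module over $T \ot_R \kappa(\mf{p})$ for some prime $\mf{p}$. Then $R_1 \ot_R \kappa(\mf{p}) \neq 0$, so $\mf{p} \in U$ and the module is killed by $I$.

    (c) The two-sided ideals of $T$ are submodules of a cyclic $R_1 \ot_R R_2$-module, so they satisfy the ascending chain condition. Hence some product of prime ideals of $T$ is zero, and it suffices to show that $I$ lies in each prime ideal $\mf{P}$. Let $\mf{p}$ be the preimage of $\mf{P}$ in $R$. Nonzero central elements of a prime ring are non-zero-divisors, so $T/\mf{P}$ embeds in $(T/\mf{P}) \ot_R \overline{\kappa(\mf{p})}$. Thus $\mf{p} \in U$, and the image of $I$ in $T/\mf{P}$ is nilpotent, hence zero.
\end{proof}

\subsection{Long paths}
A \textit{path} in a graph is a walk without repeated vertices. A \textit{link} of even length $m \ge 2$ is a sequence of edges $y_0, \ldots, y_m$ of some $\Gamma(K)$ such that $y_j \neq y_{j+1}$, and such that $y_j$ and $y_{j+1}$ agree on $R_1$ for even $j$ and on $R_2$ for odd $j$. We call it \textit{recurrent} if $\ker y_0 = \ker y_m$.

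The next two lemmas are proved in section \ref{sec:appendix} (Appendix). The first is close in spirit to the results on partial solutions of difference equations in \cite{OPS}.

\begin{lemma}
\label{lemma:recurrence}
    Let $\mc{F}$ be a square of algebras over a Noetherian ring $\Lambda$, with $R_1$, $R_2$, $S$ finitely generated. If the graphs $\Gamma(K)$ contain arbitrarily long paths, then there is a recurrent link.
\end{lemma}

\begin{lemma}
\label{lemma:spreading}
    Let $A$, $B$ be domains which contain a ring $\Lambda_0$ and are finitely generated over it, and let $\alpha, \beta: A \to B$ be injective $\Lambda_0$-algebra homomorphisms. After inverting a suitable nonzero element of $B$, there is $0 \neq \lambda \in \Lambda_0$ such that for every $N \ge 1$ the ring
    $$
        B_N = B \ot_{\beta, A, \alpha} B \ot_{\beta, A, \alpha} \ldots \ot_{\beta, A, \alpha} B \qquad (N \text{ factors})
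    $$
    becomes faithfully flat over $\Lambda_0[1/\lambda]$ when $\lambda$ is inverted.
\end{lemma}

We also use the following result.

\begin{theorem}[Hrushovski; see {\cite[Theorem 0.1]{V}}]
\label{theorem:Hrushovski}
    Let $c_1, c_2: C \to W$ be dominant morphisms of irreducible schemes of finite type over $\overline{\mathbb{F}}_q$, with $W$ defined over $\mathbb{F}_q$, and let $\phi$ be the Frobenius of $W$ over $\mathbb{F}_q$. For all large $n$ there is $z \in C(\overline{\mathbb{F}}_q)$ with $c_2(z) = \phi^n(c_1(z))$.
\end{theorem}

\section{The criterion for arbitrary squares}
\label{sec:general}

In this section we prove theorem \ref{theorem:general}. For a matrix $X$ over $S$ let $[X]$ be the matrix over $T$ obtained by applying $s \mapsto [s]$ to its entries.

\begin{lemma}
\label{lemma:radical}
    If every $M_X$ is a direct summand of some $\OO^m$, then (P4) holds.
\end{lemma}
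\begin{proof}
    Let $X \in \GL_n(S)$. By assumption there are matrices $A_i$, $B_i$ over $R_i$ with $B_i A_i = 1$, $A_1 = A_2 X$ and $X B_1 = B_2$. Then
    $$
        [X][B_1][A_2] = [B_2][A_2] = 1, \qquad [B_1][A_2][X] = [B_1][A_1] = 1,
    $$
    so $[X]$ is invertible.

    Now let $c \in 1 + I$. We use Higman's linearization. Elementary row and column operations turn
    $\left(\begin{smallmatrix} w + uv & 0 \\ 0 & 1 \end{smallmatrix}\right)$ into $\left(\begin{smallmatrix} w & u \\ -v & 1 \end{smallmatrix}\right)$.
    Applying this repeatedly to shorten products of generators, we transform $\diag(c, 1, \ldots, 1)$ into a matrix whose entries are sums of generators, that is, into some $[X]$. Mapping to $S$ shows that $X$ is invertible. Hence $[X]$ is invertible, and so is $c$.
\end{proof}

\begin{lemma}
\label{lemma:acyclic}
    Assume (P4). If $M$ is a bundle and $N$ is acyclic, then $M \ot N$ is acyclic.
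\end{lemma}
\begin{proof}
    We may assume $M = M_X$. The map $N_1^n \oplus N_2^n \to N_S^n$, $(u, v) \mapsto Xu - v$, is bijective if and only if $[X]$ acts bijectively on $N_1^n$ by (\ref{eq:action}). But $[X]$ is invertible modulo $I \subset \rad T$, hence invertible.
\end{proof}

\begin{lemma}
\label{lemma:generated}
    Assume (P1), (P2) and (P4). Then every bundle $M$ is globally generated.
\end{lemma}
\begin{proof}
    It suffices to check that the $R_i$-modules $(M/M^{gl})_i$ vanish after localization at each $\mf{p} \in U$. An acyclic module over the localized square is an acyclic $\mc{F}$-module. So we may assume that $R$ is local, that $\mc{F}$ is cartesian and surjective, and, by lemma \ref{lemma:acyclic}, that tensoring with $M$ or $M^\vee$ preserves acyclicity. We will not use (P4) for the localized square.

    For any $N$ we have $H^0(N^{gl}) = H^0(N)$, and $H^1(N^{gl}) = 0$ because $H^1(\OO) = 0$. Therefore
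    \begin{equation}
    \label{eq:quotient}
        H^1(N) = 0 \;\; \Longrightarrow \;\; N/N^{gl} \text{ is acyclic.}
    \end{equation}

    First we show that $H = H^1(M)$ is finitely generated. Let $N = \OO^H$ be the product of copies of $\OO$ indexed by the set $H$. Then $H^0(N) = R^H$, $H^1(N) = 0$, and $M \ot N = M^H$. Applying $H^1$ to the exact sequence
    $$
        M \ot_R R^H \to M^H \to M \ot (N/N^{gl}) \to 0,
    $$
    whose last term is acyclic, we see that $H \ot_R R^H \to H^H$ is surjective. If the family $(h)_{h \in H}$ is the image of $\sum_j h_j \ot r_j$, then the $h_j$ generate $H$.

    Next we show that $H = 0$. By lemma \ref{lemma:fibre} there is a homomorphism from $R_1$ or $R_2$ to a field $K$ lying over the closed point of $\Spec R$. It defines a surjection from $\OO \ot_R K$ onto $(K, 0, 0)$ or $(0, K, 0)$. By the same lemma its kernel $N'$ is acyclic. Since $N'_S = S \ot_R K$, the group $H^1(M \ot N') = 0$ surjects onto $H^1(M \ot_R K) = H \ot_R K$. Nakayama's lemma gives $H = 0$.

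    Now $Q = M/M^{gl}$ is acyclic by (\ref{eq:quotient}). Hence $\Hom(M, Q) = H^0(M^\vee \ot Q) = 0$, and $Q = 0$.
\end{proof}

For a surjective square it is well known that global generation suffices for patching (compare \cite[Lemma 1.3.9]{KL}). In general we need the following proposition, whose proof is given in the Appendix.

\begin{proposition}
\label{prop:extension}
    Assume (P1) and (P3), and suppose that all bundles are globally generated. Then $H^0(M)$ is a finitely generated projective $R$-module for every bundle $M$.
\end{proposition}

\begin{proof}[\textbf{Proof of theorem \ref{theorem:general}.}]
    Assume (P1)--(P4). Then $\FF$ is fully faithful. For a bundle $M$ the map $\FF(H^0(M)) \to M$ is a surjection of bundles by lemma \ref{lemma:generated} and proposition \ref{prop:extension}. It is bijective on $H^0$, so its kernel is a bundle with $H^0 = 0$. This kernel vanishes by lemma \ref{lemma:generated}.

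    Conversely, let $\FF$ be an equivalence. Then (P1) holds, and (P4) follows from lemma \ref{lemma:radical}. Generators of an ideal $J \in \mc{J}$ define a surjection $\OO^a \to \OO$. Its kernel is a bundle $\FF(P)$, and taking $H^0$ gives (P3).

    The argument for (P2) is that of \cite{L} and \cite{G}. Let $s \in S$ and $X = \left(\begin{smallmatrix} 1 & s \\ 0 & 1 \end{smallmatrix}\right)$. The second coordinate of an element of $H^0(M_X)$ is some $r \in R$ with $rs \in \im \psi$. As $M_X$ is globally generated, these $r$ generate the unit ideal in $R_1$ and $R_2$. So they do not all lie in any given $\mf{p} \in U$.
\end{proof}

\section{Milnor patching diagrams over a field}
\label{sec:field}

\textit{In this section $k$ is an algebraically closed field, and $\mc{F}$ is a cartesian and surjective square with $R = k$ and $R_1$, $R_2$, $S$ finitely generated.} Put $V = \Spec R_1 \sqcup \Spec R_2$ and $Y = \Spec S$. For an algebraically closed field $K \supset k$ let $\Gamma_K$ be the part of $\Gamma(K)$ formed by $k$-algebra homomorphisms. Its vertex set is $V(K)$ and its edge set is $Y(K)$.

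\begin{theorem}
\label{theorem:field}
    The following are equivalent:
    \begin{enumerate}
        \item $\mc{F}$ is a Milnor patching diagram;
        \item $\Gamma_K$ is connected for every $K$;
        \item $I(\mc{F})$ is nilpotent.
    \end{enumerate}
\end{theorem}

The implication (3) $\Rightarrow$ (1) is contained in theorem \ref{theorem:general}. The next example shows what has to be excluded in the proof of (1) $\Rightarrow$ (2).

\begin{example}
\label{ex:three}
    In characteristic zero the following squares are cartesian and surjective with $R = k$, and their graphs are disconnected.
    \begin{enumerate}
        \item[(a)] $R_1 = k[x]$, $R_2 = k[x^{-1}]$, $S = k[x^{\pm 1}]$. The components are the points of $\mathbb{P}^1$.
        \item[(b)] $R_1 = R_2 = k[x]$, $S = k[x] \times k[x]$, $h_1(f) = (f, f)$, $h_2(f) = (f(x), f(x + 1))$. The components are infinite paths.
        \item[(c)] $S = k[u, v]$, $R_2 = k[u]$, $R_1 = \{f \in S \mid \partial_u f = \partial_v f \text{ on the line } v = 0\}$. The components are stars labelled by the value of $u$, but no non-constant polynomial in $u$ lies in $R_1$.
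    \end{enumerate}
\end{example}

\subsection{The varieties of paths}
Let $v_0, y_1, v_1, \ldots, y_n, v_n$ be a walk and let $r \in R_1 \times R_2$ be a function on $V$. Then
\begin{equation}
\label{eq:telescope}
    r(v_n) - r(v_0) = \sum_{j = 1}^n \pm\, \psi(r)(y_j),
\end{equation}
with alternating signs which do not depend on $r$. Walks of length $n$ form a closed subscheme of $V^{n+1} \times Y^n$, and paths form an open subset of it. Let $P_n$ be the closure of this subset, with the reduced structure.

\begin{lemma}
\label{lemma:paths}
    Each $\Gamma_K$ is a forest, and the map $(v_0, v_n): P_n \to V \times V$ is finite.
\end{lemma}
\begin{proof}
    Since $\psi$ is surjective, formula (\ref{eq:telescope}) applied to a cycle would give a linear relation between distinct homomorphisms $S \to K$. So there are no cycles.

    For the second claim let $n \ge 1$ and take the generic point of an irreducible component of $P_n$. It is a path, so its edges $y_j$ are distinct, and there is $s \in S$ for which the values $s(y_j)$ are distinct. Let $A$ be the $k$-subalgebra of the function field generated by the coordinates of $v_0$ and $v_n$. By (\ref{eq:telescope}),
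    $$
        \sum_{j} \pm\, s(y_j)^l s'(y_j) \in A \qquad (s' \in S, \; 0 \le l < n).
    $$
    Inverting the Vandermonde matrix, we find that all the values $s'(y_j)$, $s' \in S$, lie in one finitely generated $A$-module. This applies also to their powers, so they are integral over the Noetherian ring $A$. These values generate the coordinate ring of the component.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{theorem:field}. (2) $\Rightarrow$ (3).}]
    The closed images of the $P_n$ cover $V \times V$. Looking at generic points, we find $N$ such that any two vertices are joined by a path of length at most $N$.

    Take $c = \sum_j [a_j][b_j] \in I^{N^2}$ with $a_j \in R_1$, $b_j \in R_2$. Let $v$ and $w$ be $k$-points of $\Spec R_1$ and $\Spec R_2$. The rings of $k$-valued functions on the vertices and edges of the path from $v$ to $w$ form a cartesian and surjective square $\mc{F}' = (k, R'_1, R'_2, S')$, to which $\mc{F}$ maps. Moving along the path one trivializes any bundle $M_X$ on $\mc{F}'$. By lemma \ref{lemma:radical}, $I(\mc{F}')$ lies in the radical of $T(\mc{F}')$, an algebra of dimension at most $\dim R'_1 \cdot \dim R'_2 \le N^2$. So $c$ maps to zero in $T(\mc{F}')$.

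    The $\mc{F}'$-module $(R'_1, \{b \in R'_2 \mid b(w) = 0\}, S')$ is acyclic, and under the action (\ref{eq:action}) we have $[a][b] \cdot 1 = a\, b(w)$. Hence $\sum_j a_j(v) b_j(w) = 0$. As $v$ and $w$ are arbitrary,
    $$
        \textstyle\sum_j a_j \ot b_j \in \mf{n}_1 \ot_k R_2 + R_1 \ot_k \mf{n}_2,
    $$
    where $\mf{n}_i$ is the nilradical of $R_i$. Let $\mf{n}$ be the nilradical of $S$, and let $I_l \subset T$ be the two-sided ideal generated by the $[z]$ with $z \in \mf{n}^l$. We have proved that $I^{N^2} \subset I_1$, and it remains to check that $I_l^3 \subset I_{l+1}$.

    Note that $\mf{n} = \mf{n}_1 + \mf{n}_2$. Indeed, if $\psi(r)$ is nilpotent, then $r$ takes a single value on the connected graph, and subtracting this value makes $r$ nilpotent. Since $[z][a][b][z'] = [za][bz']$, the ideal $I_l^3$ is generated by the products $[z][z'][z'']$ with $z, z', z'' \in \mf{n}^l$. Writing $z' = a + b$ with $a \in \mf{n}_1$, $b \in \mf{n}_2$, we get
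    $$
        [z][z'][z''] = [za][z''] + [z][bz''] \in I_{l+1}. \qedhere
    $$
\end{proof}

For the rest of the section we assume (1). We use it only in the form
\begin{equation}
\label{eq:factor}
    \text{every } X \in \GL_n(S) \text{ equals } A_2^{-1} A_1 \text{ for some } A_i \in \GL_n(R_i).
\end{equation}
Passing to $X^{-1}$ shows that this condition is symmetric in $R_1$ and $R_2$.

\subsection{Boundedness of paths}

\begin{proposition}
\label{prop:bounded}
    The lengths of paths in the graphs $\Gamma_K$ are bounded.
\end{proposition}
\begin{proof}
    Otherwise lemma \ref{lemma:recurrence} gives a recurrent link $y_0, \ldots, y_m$. Choose $s \in S$ such that all the differences $d_j = s(y_j) - s(y_{j+1})$ are nonzero.

    \textit{Case 1: $k$ is algebraic over a finite field.} Let $A = y_0(S)$, and let $B$ be the ring generated by all $y_j(S)$ and all $d_j^{-1}$. The edges $y_0$ and $y_m$ define two dominant maps $\Spec B \to \Spec A \subset Y$. Choose a finite field over which $\mc{F}$ and the subvariety $\Spec A$ are defined. Theorem \ref{theorem:Hrushovski} gives a link $z_0, \ldots, z_m$ in $\Gamma_k$ with $z_m = \sigma(z_0)$, where $\sigma$ is a power of the Frobenius. Now $\sigma$ is an automorphism of $\Gamma_k$ with finite orbits. The translates of our link by the powers of $\sigma$ form an infinite walk without backtracking which uses only finitely many edges. This is impossible in a forest.

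    \textit{Case 2: $k$ is not algebraic over a finite field.} Choose an infinite finitely generated subring $\Lambda_0 \subset k$ such that $R_1 \to S \leftarrow R_2$ comes by extension of scalars from a diagram $R_{1,0} \to S_0 \leftarrow R_{2,0}$ of finitely generated $\Lambda_0$-algebras, and $s$ comes from $S_0$. Let $A = y_0(S_0)$, and let $B$ be generated by all $y_j(S_0)$ and all $d_j^{-1}$. Apply lemma \ref{lemma:spreading} to the inclusion $\alpha: A \to B$ and the map $\beta$ defined by $\beta y_0 = y_m$.

    The ring $\Lambda_0[1/\lambda]$ is not a field, so it lies in a discrete valuation ring of its fraction field. Extend this valuation to a real-valued absolute value on $k$, with valuation ring $\mf{o}_k$, and fix $t \in k$ with $|t| > 1$. Write
    $$
        X = e_{12}(ts)\, e_{21}(ts) = A_2^{-1} A_1 \in \GL_2(S),
    $$
    where $e_{12}$ and $e_{21}$ are the elementary matrices.

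    For each $N$ the ring $B_N \ot_{\Lambda_0} \mf{o}_k$ is faithfully flat over $\mf{o}_k$. Hence it has an $\mf{o}_k$-algebra homomorphism to the valuation ring $\mf{o}$ of some algebraically closed valued extension $K$ of $k$. This yields a link $z_0, \ldots, z_{2r}$ in $\Gamma_K$, where $2r = Nm$, such that $z_j(S_0) \subset \mf{o}$ and all $s(z_j) - s(z_{j+1})$ are units of $\mf{o}$. By the definition of a link,
    $$
        X(z_0) X(z_1)^{-1} X(z_2) X(z_3)^{-1} \cdots X(z_{2r-1})^{-1} = A_2(z_0)^{-1} A_2(z_{2r-1}).
    $$
    The entries of $A_2^{\pm 1}$ are fixed $k$-linear combinations of elements of $S_0$, so the entries of the right hand side are bounded independently of $N$. The left hand side equals
    $$
        e_{12}(*)\, e_{21}(tu_1)\, e_{12}(tu_2) \cdots e_{21}(tu_{2r-1})\, e_{12}(*)
    $$
    with units $u_j \in \mf{o}$. Its lower left entry is a polynomial in $t$ over $\mf{o}$ with leading term $u_1 \cdots u_{2r-1} t^{2r-1}$, so it has absolute value $|t|^{2r-1}$. For large $N$ this is a contradiction.
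\end{proof}

\subsection{Nilpotents and ideals}

\begin{lemma}
\label{lemma:reduced}
    The square obtained by replacing $R_1$, $R_2$, $S$ with their reduced quotients is cartesian and surjective, and satisfies (\ref{eq:factor}).
\end{lemma}
\begin{proof}
    Invertible matrices lift along nilpotent ideals, so only the first claim needs proof. Let $R'$ be the fibre product of the reduced rings. It has no non-trivial idempotents, since idempotents lift uniquely. Take $f \in R'$ and lift it to $(f_1, f_2) \in R_1 \times R_2$; then $z = f_1 - f_2 \in S$ is nilpotent. In characteristic $p$ we get $f^{p^e} \in k$ for large $e$, hence $f \in k$.

    In characteristic zero, for each $m \ge 1$ write $\exp(z/m) = b_m^{-1} a_m$ with $a_m \in R_1^\times$, $b_m \in R_2^\times$. The pair $(a_m, b_m)$ reduces to a unit $u_m$ of $R'$. As $\mc{F}$ is cartesian, $u_m^m \in k^\times u_1$. So $u_1$ is an $m$-th power for every $m$, and therefore it is constant on each irreducible component of $V$. Being algebraic over $k$, it lies in $k$, and we may rescale so that $u_1 = 1$. Then $z = \log a_1 - \log b_1$. Hence $(f_1 - \log a_1, f_2 - \log b_1) \in k$, and $f \in k$.
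\end{proof}

The graphs do not see nilpotents, so \textit{from now on we assume that $R_1$, $R_2$, $S$ are reduced.} The next lemma is the trick from Cartan's proof of Theorem A.

\begin{lemma}
\label{lemma:ideals}
    If $J_i \subset R_i$ are ideals with $J_1 S = J_2 S$, then they are both zero or both unit ideals.
\end{lemma}
\begin{proof}
    Let $u$ and $v$ be columns of generators of $J_1$ and $J_2$. Over $S$, elementary operations carry $(u, 0)$ to $(u, v)$ and then to $(0, v)$. By (\ref{eq:factor}) there are invertible matrices $A_i$ over $R_i$ such that $A_1 \binom{u}{0} = A_2 \binom{0}{v}$ over $S$. Both sides then come from one column over $k$, whose entries generate $J_1$ and $J_2$.
\end{proof}

Our aim is to cut out one component of the graph by such a pair of ideals. We will do this for a general member of a family of components of maximal dimension.

\subsection{A family of components}
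Let $E \subset V \times V$ be the union of the images of the $P_n$. It is closed by lemma \ref{lemma:paths} and proposition \ref{prop:bounded}, and $E(K)$ is the set of pairs of vertices lying in the same component of $\Gamma_K$.

Each component is a tree of bounded diameter. So it has a centre, which is a vertex or a pair of adjacent vertices. Call the \textit{root} of the component its central vertex, choosing the one in $\Spec R_1$ if there are two. Being a root is a first-order condition, because the lengths of paths are bounded. By Chevalley's theorem the roots are the points of a constructible set $C \subset V$. For $x \in V(K)$ let $\rho(x) \in C(K)$ be the root of its component. The map $\rho$ commutes with extensions of $K$.

Let $d = \dim \overline{C}$. Choose an integral affine locally closed subvariety $\Sigma \subset C$ of dimension $d$, with generic point $\eta$. Let $W = E \cap (V \times \Sigma)$, with the reduced structure and the projections
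$$
    \pi: W \to V, \qquad q: W \to \Sigma.
$$
The map $\pi$ is affine, of finite type and injective on $K$-points for all $K$. Put $W_\eta = q^{-1}(\eta)$.

\begin{lemma}
\label{lemma:valuative}
    Let $\mf{o} \supset k$ be a valuation ring with algebraically closed fraction field $K$. If the closed point of $x \in V(\mf{o})$ lies in $\pi(W_\eta)$, then $x$ lifts to $W_\eta(\mf{o})$.
\end{lemma}
\begin{proof}
    Let $\kappa$ be the residue field of $\mf{o}$ and $\bar x \in V(\kappa)$ the reduction of $x$. By assumption $\rho(\bar x)$ lies over $\eta$. Put $c = \rho(x) \in C(K)$, and let $F \subset K$ be the algebraic closure of $k(c)$. Its transcendence degree over $k$ is at most $d$. Let $\kappa_F$ be the residue field of $\mf{o}_F = \mf{o} \cap F$; it is algebraically closed.

    Since $\mf{o}$ is flat over $\mf{o}_F$, the ring $\mf{o} \ot_{\mf{o}_F} \mf{o}$ embeds in the domain $K \ot_F K$. Over the algebraic closure of its fraction field the vertices $x \ot 1$ and $1 \ot x$ have the same root $c$. As $E$ is closed, the whole morphism
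    $$
        (x \ot 1, 1 \ot x): \Spec (\mf{o} \ot_{\mf{o}_F} \mf{o}) \to V \times V
    $$
    lands in $E$. Passing to the domain $\kappa \ot_{\kappa_F} \kappa$, we obtain $\rho(\bar x) \ot 1 = 1 \ot \rho(\bar x)$. So the coordinates of $\rho(\bar x)$ lie in $\kappa_F$, and $\kappa_F$ has transcendence degree at least $d$.

    It follows that the valuation is trivial on $F$. Thus $c \in V(\mf{o})$, and $c$ maps all of $\Spec \mf{o}$ to one point of $C$. Since $E$ is closed, $(\bar x, \bar c) \in E(\kappa)$, so that $\bar c = \rho(\bar x)$. Hence that point is $\eta$, and $(x, c)$ is the required lift.
\end{proof}

\begin{lemma}
\label{lemma:open}
    After shrinking $\Sigma$, the set $V^\circ = \pi(W)$ is open in $V$ and $\pi: W \to V^\circ$ is a finite universal homeomorphism.
\end{lemma}
\begin{proof}
    By lemma \ref{lemma:valuative} the set $\pi(W_\eta)$ is stable under generization. Hence it lies in the interior of the constructible set $\pi(W)$.

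    By Zariski's main theorem $W$ is open and dense in a scheme $W'$ finite over $V$. Let $z \in W'$ lie over $\pi(W_\eta)$. Choose a valuation ring $\mf{o}$ as above and an $\mf{o}$-point of $W'$ with closed point $z$ and generic point in $W$. Its image in $V$ lifts to $W(\mf{o})$. The two $\mf{o}$-points of $W'$ agree generically, as $\pi$ is injective on $K$-points. So they coincide, and $z \in W$.

    Thus $\pi$ is finite and surjective over some open neighbourhood $V'$ of $\pi(W_\eta)$, and hence a universal homeomorphism over $V'$. The constructible set $q(W \setminus \pi^{-1}(V'))$ does not contain $\eta$. Shrink $\Sigma$ so as to avoid it.
\end{proof}

The situation of example \ref{ex:three}.(c) is excluded by the next proposition.

\begin{proposition}
\label{prop:unramified}
    If $k$ has characteristic zero, then after further shrinking $\Sigma$ the map $\pi: W \to V^\circ$ is an isomorphism.
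\end{proposition}
\begin{proof}
    It suffices to show that $\Omega_{W/V}$ vanishes on $W_\eta$. For then, after shrinking $\Sigma$, the map $\pi$ is finite, unramified and universally injective, hence a closed immersion onto the reduced scheme $V^\circ$.

    Let $L = k(\eta)$, and let $c \in V(L)$ be the tautological point. Then $W_\eta = \Spec \tilde R_1 \sqcup \Spec \tilde R_2$ is the reduced closed subscheme of $V_L$ formed by the vertices in the component of $c$. Let $\Spec \tilde S \subset Y_L$ be the reduced closed subscheme formed by the edges of this component. The rings $\tilde R_i$ and $\tilde S$ are quotients of $R_i \ot_k L$ and $S \ot_k L$. So $\psi: \tilde R_1 \oplus \tilde R_2 \to \tilde S$ is surjective, and its kernel is $L$ by connectedness.

    Suppose that $\Omega_{W/V}$ does not vanish on $W_\eta$. By symmetry we may assume that there are a closed point $x \in \Spec \tilde R_1$ and a nonzero derivation $\xi: \tilde R_1 \to \kappa(x)$ with $\xi(R_1) = 0$. Then $\xi(\mf{m}_x^2) = 0$, and $\xi(L) \neq 0$ because $R_1$ and $L$ generate $\tilde R_1$.

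    \textit{Step 1: finitely many edges control the first order behaviour at $x$.} Let $P$ be the reduced closed subscheme of $\bigsqcup_n (P_n)_L$ formed by the walks that start at $c$ and end in $\Spec \tilde R_1$. By lemma \ref{lemma:paths} and proposition \ref{prop:bounded} its coordinate ring $L[P]$ is a finite extension of $\tilde R_1$. Only finitely many points of $P$ lie over $x$; let $\mf{b} \subset L[P]$ be their radical ideal. The edges and the vertices of the corresponding walks form finite sets of closed points $\Phi \subset \Spec \tilde S$ and $\Psi \subset W_\eta$. Let $\mf{a} \subset \tilde S$ be the radical ideal of $\Phi$.

    By the Artin--Rees lemma there is $e \ge 2$ with $\mf{b}^e \cap \tilde R_1 \subset \mf{m}_x^2$. Formula (\ref{eq:telescope}), read as an identity in $L[P]$, shows that for $r = (r_1, r_2) \in \tilde R_1 \oplus \tilde R_2$
    \begin{equation}
    \label{eq:jet}
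        \psi(r) \in \mf{a}^e \;\; \Longrightarrow \;\; r_1 \equiv r(c) \pmod{\mf{m}_x^2}.
    \end{equation}
    Each $z \in \mf{a}$ can be written uniquely as $z = z_1 - z_2$, where $z_i \in \tilde R_i$ and $(z_1, z_2)$ vanishes at $c$. By (\ref{eq:telescope}) the pair $(z_1, z_2)$ vanishes on all of $\Psi$. Put $\theta(z) = \xi(z_1)$. Since $z_1(x) = 0$, the map $\theta: \mf{a} \to \kappa(x)$ is $L$-linear. By (\ref{eq:jet}) it kills $\mf{a}^e$.

    \textit{Step 2: $\theta$ does not vanish on the preimage $\mf{a}_0 \subset S$ of $\mf{a}$.} Otherwise $\theta$ vanishes on the ideal $L\mf{a}_0 + \mf{a}^e = \mf{a}_0 \tilde S + \mf{a}^e$. Choose $f \in L$ with $\xi(f) \neq 0$. As $\pi$ is universally injective and the characteristic is zero, the points of $\Psi$ map to distinct points of $V$ with the same residue fields. These fields have transcendence degree $d$, so none of the image points specializes to another. The semilocal ring of $V$ at these points therefore surjects onto the product of their residue fields. Hence there are $a = (a_1, a_2)$ and $b = (b_1, b_2)$ in $R_1 \times R_2$ such that $b \neq 0$ and $a/b = f$ at every point of $\Psi$.

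    Choose $r \in \tilde R_1 \oplus \tilde R_2$ with $br \equiv a$ modulo the $e$-th power of the ideal of $\Psi$. Then
    $$
        b_1 b_2\, \psi(r) \equiv a_1 b_2 - a_2 b_1 \pmod{\mf{a}^e}.
    $$
    The right hand side lies in $\mf{a}_0$, and $b_1 b_2$ is invertible modulo $\mf{a}^e$. So $\theta(\psi(r)) = 0$. On the other hand, $r(c) = f$, and $\xi(r_1) = 0$ because $\xi$ kills $a_1$, $b_1$ and $\mf{m}_x^2$. Thus $\theta(\psi(r)) = \xi(r_1 - f) \neq 0$, a contradiction.

    \textit{Step 3: too many logarithmic derivatives.} Fix $z \in \mf{a}_0$ with $\gamma = \theta(z) \neq 0$. Let $\exp_e$ be the exponential series truncated to degrees less than $e$, and put $D(w) = \diag(\exp_e(w), \exp_e(-w))$. Let $\lambda \in k$. Over $S/(z^e)$ the matrix $D(\lambda z)$ is diagonal of determinant one, hence a product of elementary matrices. So it lifts to some $X \in \SL_2(S)$. Write $X = A_2^{-1} A_1$ and put
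    $$
        G_i = A_i D(-\lambda z_i) \in \Mat_2(\tilde R_i).
    $$
    The images of $z_1$ and $z_2$ in $\tilde S$ lie in $\mf{a}$, so $G_1 \equiv G_2 \pmod{\mf{a}^e}$. By (\ref{eq:jet}) there is $G \in \Mat_2(L)$ with $G_1 \equiv G \pmod{\mf{m}_x^2}$. Evaluating at $x$ and applying $\xi$, we obtain
    $$
        G = A_1(x), \qquad \xi(G) = G \cdot \diag(-\lambda\gamma, \lambda\gamma).
    $$
    In particular $G$ is invertible, and a nonzero entry $u \in L$ of its second column satisfies $\xi(u)/u = \lambda\gamma$.

    Let $L_0$ be the kernel of $\xi$ on $L$, a subfield which is algebraically closed in $L$. The map $u \mapsto \xi(u)/u$ embeds $L^\times/L_0^\times$ in $\kappa(x)$, and we have shown that its image contains the nonzero divisible group $k\gamma$. But $L^\times/L_0^\times$ also embeds in a free abelian group, namely the group of divisors on a normal projective model of $L$ over $L_0$. This contradiction finishes the proof.
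\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{theorem:field}. (1) $\Rightarrow$ (2).}]
    Shrink $\Sigma$ as in lemma \ref{lemma:open} and proposition \ref{prop:unramified}. Choose $c_0 \in \Sigma(k)$ and generators $f_1, \ldots, f_l$ of its ideal in the coordinate ring of $\Sigma$. In characteristic zero the functions $q^* f_j$ descend to $V^\circ$. In characteristic $p$ their $p^e$-th powers descend for large $e$, since $\pi$ is a universal homeomorphism onto a reduced scheme \cite[tag 0CNF]{Stacks}.

    In both cases we get regular functions $\varphi_1, \ldots, \varphi_l$ on $V^\circ$ which are constant on the components of the graphs. Their common zero set is the component $V_0$ of $c_0$. It is closed in $V$, being a fibre of $E$. So the ideal $(\varphi_1, \ldots, \varphi_l)$ on $V^\circ$ and the unit ideal on $V \setminus V_0$ glue to an ideal $J_1 \times J_2 \subset R_1 \times R_2$.

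    Both open sets are unions of components, so each of them has the same preimage under the two maps $Y \to V$. The two pullbacks of $\varphi_j$ agree at all geometric points, and $Y$ is reduced, so they are equal. Hence $J_1 S = J_2 S$. As $V_0$ is non-empty, lemma \ref{lemma:ideals} gives $J_1 = J_2 = 0$. Thus $V_0 = V$, that is, every vertex of every $\Gamma_K$ is joined to $c_0$.
\end{proof}

\section{Classification of finitely generated Milnor patching diagrams}
\label{sec:classification}

\begin{proof}[\textbf{Proof of theorem \ref{theorem:geometric}.}]
    Assume (P1)--(P3) and (P4$'$). By lemma \ref{lemma:fibre} and theorem \ref{theorem:field} the ideal $I(\mc{F}(\mf{p}))$ is nilpotent for every $\mf{p} \in U$. By lemma \ref{lemma:fibrewise}.(c) so is $I(\mc{F})$, and theorem \ref{theorem:general} applies.

    Conversely, let $\mc{F}$ be a Milnor patching diagram. It satisfies (P1)--(P4), and we have to prove (P4$'$). Call a $\Lambda$-algebra homomorphism $R \to k$ \textit{special} if its kernel lies in $U$ and $k$ is an algebraic closure of $\Lambda/\mf{m}$ for a maximal ideal $\mf{m}$. The image of such a homomorphism is a field with algebraic closure $k$. By lemmas \ref{lemma:fibre} and \ref{lemma:fibrewise}.(b) and theorem \ref{theorem:general}, the square $\mc{F} \ot_R k$ is a Milnor patching diagram. So its graph is connected and has paths of bounded length.

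    We claim that there is one bound for the lengths of paths in all $\Gamma(K)$. Otherwise lemma \ref{lemma:recurrence} gives a recurrent link $y_0, \ldots, y_m$. All $y_j$ agree on $R$; let $\Lambda_0 = y_0(R)$ and $A = y_0(S)$. Choose $s_j \in S$ with $d_j = s_j(y_j) - s_j(y_{j+1}) \neq 0$, and let $B$ be generated by all $y_j(S)$ and all $d_j^{-1}$. Apply lemma \ref{lemma:spreading} to the two maps $A \to B$ given by $y_0$ and $y_m$. The ring $A[1/\lambda]$ is a nonzero finitely generated algebra over the Jacobson ring $\Lambda$. So any of its maximal ideals gives a special homomorphism $R \to \Lambda_0[1/\lambda] \to k$. For every $N$ the finitely generated $k$-algebra $B_N \ot_{\Lambda_0} k$ is nonzero, and its $k$-points give links of length $Nm$ for $\mc{F} \ot_R k$. In a forest a link is the edge sequence of a path, so this contradicts proposition \ref{prop:bounded}.

    Let $V = \Spec R_1 \sqcup \Spec R_2$. By the claim and Chevalley's theorem, the pairs of vertices joined by a path are the geometric points of a constructible subset of $V \times_R V$. This scheme is of finite type over $\Lambda$, and its closed points lie over special homomorphisms. So the subset contains all closed points, and hence is the whole scheme.
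\end{proof}

\begin{proof}[\textbf{Proof of corollary \ref{cor:affine}.}]
    The pushout in the statement is the set of components of $\Gamma(K)$. By the Nullstellensatz its image in $\Hom(R, K)$ consists of the points lying over $U$. Thus the listed conditions give $Z = \Spec R \setminus U$ and, by proposition \ref{prop:P3}, imply (P1)--(P3) and (P4$'$). Conversely, under (P1)--(P3) the set $Z = \Spec R \setminus U$ is constructible, stable under specialization, and consists of primes of height $2$. So it is a finite set of maximal ideals. It remains to apply theorem \ref{theorem:geometric}.
\end{proof}

\begin{proof}[\textbf{Proof of corollary \ref{cor:finite}.}]
    By lemmas \ref{lemma:fibre}, \ref{lemma:fibrewise}.(a) and \ref{lemma:radical} it suffices to prove (\ref{eq:factor}) for a cartesian and surjective square in which $R = k$ is an algebraically closed field and, say, $\dim_k R_1 < \infty$. We may assume $S \neq 0$; then $h_1$ and $h_2$ are injective.

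    The annihilator $\mf{c} \subset R_2$ of the finite-dimensional module $S/R_2$ is an ideal of $S$ of finite codimension. The square $(k, R_1, R_2/\mf{c}, S/\mf{c})$ is cartesian and surjective, and consists of finite-dimensional algebras. Its graph is connected, since a component defines an idempotent of $k$. So it satisfies (\ref{eq:factor}) by theorem \ref{theorem:field}. Given $X \in \GL_n(S)$, we thus find $A_1 \in \GL_n(R_1)$ such that $A_1 X^{-1}$ reduces to an element of $\GL_n(R_2/\mf{c})$. Then $A_1 X^{-1} \in \GL_n(R_2)$.
\end{proof}

\begin{proof}[\textbf{Proof of corollary \ref{cor:MV}.}]
    1. The square $\mc{F} \ot_R R'$ is cartesian and surjective, and the ideal $I \ot_R R'$ is nilpotent. Apply theorem \ref{theorem:general}.

    2. A cartesian and surjective square is a pullback of ring spectra. Land and Tamme \cite[Section 1]{LT} consider the quotient by $\Perf(R)$ of the lax pullback of $\Perf(R_1) \to \Perf(S) \leftarrow \Perf(R_2)$, and the endomorphism ring spectrum $D$ of the object $(0, R_2, 0)$ in this quotient. By their Main Theorem, the maps $R_i \to S$ factor through $D$, and every localizing invariant sends the square $(R, R_1, R_2, D)$ to a pullback. Moreover, $D \simeq R_1 \ot^L_R R_2$ as a right $R_2$-module under $R_1$ \cite[Propositions 1.13, 1.14]{LT}. So $D$ is connective and $\pi_0 D$ is generated by the images of $R_1$ and $R_2$.

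    In the lax pullback, the homotopy classes of maps $\Omega(R_1, 0, 0) \to (0, R_2, 0)$ form the $(R_2, R_1)$-bimodule $S$. Let $\tau_s$ be the image in the quotient of the class corresponding to $s$. The map $\tau_1$ is the equivalence by which $R_1 \to D$ is defined. Hence the elements $\tau_s \tau_1^{-1} \in \pi_0 D$ satisfy the relations of the Toeplitz ring and extend the given maps on $R_1$ and $R_2$. We obtain surjections $T \to \pi_0 D \to S$ whose composite is the canonical map, since $R_1$ and $R_2$ generate $T$. By theorem \ref{theorem:geometric} the kernel of $\pi_0 D \to S$ is nilpotent.

    A truncating invariant sends $D \to \pi_0 D$ to an equivalence by definition, and it is invariant under nilpotent extensions by \cite[Theorem B]{LT}. So it sends $D \to S$ to an equivalence. Homotopy $K$-theory of $\mathbb{Z}$-algebras is truncating \cite{LT}.
\end{proof}

We end with three examples. The first shows that $I$ may be nonzero for a Milnor patching diagram, and the other two that the hypotheses of theorem \ref{theorem:geometric} are needed.

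\begin{example}
    Let $R = k$, $R_1 = k[x]$, $R_2 = k[y]$, $S = k[x, y]/(xy)$. The square is cartesian and surjective, and each $\Gamma_K$ is a tree of diameter $3$. So it is a Milnor patching diagram, although both $R_i$ are infinite-dimensional and $R_1 \ot_R R_2 \to S$ is not an isomorphism. The element $[x][y] \in I$ is nonzero: it sends $1$ to $x$ in the action (\ref{eq:action}) attached to the acyclic module $(R_1, (y - 1)R_2, S)$.
\end{example}

\begin{example}
\label{ex:Lang}
    Let $R = \mathbb{F}_p$, $R_1 = R_2 = \overline{\mathbb{F}}_p$, $S = \overline{\mathbb{F}}_p \times \overline{\mathbb{F}}_p$, $h_1(a) = (a, a)$, $h_2(a) = (a, a^p)$. Here (\ref{eq:factor}) is Lang's theorem for $\GL_n$, so this is a Milnor patching diagram. But (P4$'$) fails: the graph $\Gamma(\overline{\mathbb{F}}_p)$ is uncountable and its components are infinite paths.
\end{example}

\begin{example}
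\label{ex:dvr}
    Let $R$ be a discrete valuation ring with uniformizer $t$, and let $R_1 = R[x]$, $R_2 = R[y]$, $S = R[x, y]/(xy - t)$. The square is cartesian and surjective. Writing $x$, $y$ for $[x]$, $[y] \in T$, we have $yx = t$, and $I$ is generated by $e = t - xy$. Since $ye = ex = 0$, the ideal $I$ is spanned over $R$ by the elements $e_{ij} = x^i e y^j$, and
    $$
        e_{ij} e_{lm} = \delta_{jl}\, t^{j+1} e_{im}.
    $$
    So $I$ is a union of non-unital finite $R$-algebras $I'$ with $(I')^2 \subset t I'$, and (P4) holds. By theorem \ref{theorem:general} this is a Milnor patching diagram. Its generic fibre is the standard cover of the projective line, so (P4$'$) fails. In particular, Milnor patching is in general not preserved by localization.
\end{example}

\section{Appendix}
\label{sec:appendix}

Here we supply the three proofs postponed above.

\begin{proof}[\textbf{Proof of lemma \ref{lemma:recurrence}.}]
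    Let $Y = \Spec S$. Links of length $m$ are the geometric points of a locally closed subscheme of the $(m+1)$-fold product of $Y$ over $\Lambda$. For $z, z' \in Y$ write $z \to_m z'$ if there is a link of length at most $m$ whose first and last edges have kernels $z$ and $z'$. Passing to a common field extension, we see that $z \to_m z' \to_{m'} z''$ implies $z \to_{m+m'} z''$. We need a point $z$ with $z \to_m z$ for some $m$.

    Call a closed subset $Z \subset Y$ \textit{large} if for some $m$ it contains arbitrarily long chains $z_0 \to_m z_1 \to_m z_2 \to_m \ldots$ By assumption $Y$ is large. Choose a minimal large $Z$ and a corresponding $m$. The space of links of length at most $m$ with both ends in $Z$ has finitely many irreducible components $D_j$, each with two end maps to $Z$. Let $Z' \subset Z$ be the union of the pairwise intersections of the irreducible components of $Z$, and of the closures of those images of the end maps which are not dense in a component of $Z$. Then $Z' \neq Z$, so $Z'$ is not large.

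    If for some $l$ every chain of length $l$ in $Z$ met $Z'$, then long chains would visit $Z'$ with bounded gaps, and $Z'$ would be large. So there are arbitrarily long chains in $Z \setminus Z'$. Each point $z_i$ of such a chain lies on a unique component of $Z$; let $\zeta_i$ be its generic point. A link from $z_i$ to $z_{i+1}$ lies in some $D_j$, and by the choice of $Z'$ the generic point of $D_j$ is a link from $\zeta_i$ to $\zeta_{i+1}$. In a long enough chain two of the $\zeta_i$ coincide.
\end{proof}

\begin{proof}[\textbf{Proof of lemma \ref{lemma:spreading}.}]
    We use generic freeness, which holds for finitely generated algebras over any domain \cite[tag 051Q]{Stacks}. Invert an element of $B$ so that $\alpha$ and $\beta$ become flat. Choose $0 \neq a \in A$ such that every prime of $A$ not containing $a$ is the preimage under $\alpha$ of a prime of $B$. Invert $\lambda$ so that $A$ and $A/aA$ become free over $\Lambda_0$. Then all $B_N$ are flat over $\Lambda_0$.

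    Let $\kappa$ be a residue field of $\Lambda_0$. The ring $A \ot \kappa$ is nonzero and $a$ is a non-zero-divisor in it. So each minimal prime of $A \ot \kappa$ equals $\alpha^{-1}(\mf{q})$ for a prime $\mf{q}$ of $B \ot \kappa$, which we may take to be minimal. By flatness $\beta^{-1}(\mf{q})$ is again minimal. Iterating, we obtain primes $\mf{q}_1, \ldots, \mf{q}_N$ with $\beta^{-1}(\mf{q}_j) = \alpha^{-1}(\mf{q}_{j+1})$. Hence $B_N \ot \kappa \neq 0$.
\end{proof}

\begin{proof}[\textbf{Proof of proposition \ref{prop:extension}.}]
    Let $\mc{A}$ be the class of finitely presented $R$-modules killed by an ideal from $\mc{J}$. For $J \in \mc{J}$ every finitely generated ideal containing $J$ lies in $\mc{J}$, so by (P3) the ring $R/J$ is coherent. Hence $\mc{A}$ is closed under kernels, cokernels and extensions. Each module in $\mc{A}$ has a finite filtration with quotients $R/J'$, $J' \in \mc{J}$, so it is perfect.

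    Consequently, if the cohomology of a perfect complex is killed by an ideal from $\mc{J}$, then it lies in $\mc{A}$. Indeed, the top cohomology module is finitely presented, hence lies in $\mc{A}$ and is perfect; truncate it and repeat.

    Let $M$ be a bundle. Since $M^\vee$ is globally generated, $M$ embeds in some $\OO^a$ so that the quotient is a bundle. This quotient embeds in the same way in some $\OO^b$. The composite $\OO^a \to \OO^b$ is given by a matrix $A$ over $R$, and $H^0(M) = \ker A$. Over $R_1 \times R_2$ the cokernel of $A$ is projective. The idempotent $e_r \in R_1 \times R_2$ of the locus where $A$ has rank $r$ lies in $R$ by (P1), and it kills the minors of size $r + 1$. Let $J = (f_1, \ldots, f_m)$ be the ideal generated by the products of $e_r$ with the minors of size $r$, for all $r$. Then $J \in \mc{J}$, and $\coker A$ becomes projective when any $f_i$ is inverted.

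    \textit{Finite generation.} Extend $A$ to a complex of finitely generated free modules
    $$
        Q = (\ldots \to Q^{-1} \to Q^0 = R^a \to Q^1 = R^b)
    $$
    which becomes split exact in degrees $\le 0$ when any $f_i$ is inverted. This is possible because at each stage the localized kernels are finitely generated direct summands. Clearing denominators in the contracting homotopies, we see that each $H^j(Q)$ with $j \le 0$ is killed by a power of $J$.

    Put $Q_0 = Q$, and let $Q_i$ be the homotopy fibre of multiplication by $f_i^{n_i}$ on $Q_{i-1}$, where $f_i^{n_i}$ kills $H^0(Q_{i-1})$. By the long exact sequence each $H^j(Q_i)$ with $j \le 0$ is again killed by a power of $J$, and $H^0(Q_i) \to H^0(Q_{i-1})$ is surjective. Now $Q_m$ is the tensor product of $Q$ with a shifted Koszul complex on the $f_i^{n_i}$. The cohomology of this Koszul complex lies in $\mc{A}$. Filtering it by truncations and using the closure properties of $\mc{A}$, we obtain $H^0(Q_m) \in \mc{A}$. So $H^0(Q)$ is finitely generated, and hence so is $H^0(M) = \ker A$.

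    \textit{Projectivity.} Generators of $H^0(M)$ give a surjection $\OO^l \to M$. Applying the previous step to its kernel shows that $H^0(M)$ is finitely presented. It is free at every maximal ideal not containing $J$. If $\mf{m} \supset J$ is maximal, then $R/\mf{m}$ is a filtered colimit of modules $R/J'$ with $J' \in \mc{J}$, which have projective dimension at most $2$. Therefore
    $$
        \Tor_1^R(H^0(M), R/\mf{m}) = \Tor_3^R(\coker A, R/\mf{m}) = 0,
    $$
    and $H^0(M)$ is free at $\mf{m}$ as well.
\end{proof}

\end{document}
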